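# On the location of limit cycles of polynomial vector fields close to Hamiltonian ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a finite set of disjoint oriented closed curves in the plane. We ask for the least degree of a polynomial vector field whose limit cycles are arranged and oriented in the same way. Let $\beta$ be the maximum of $h\sqrt b$ over all systems of $b$ mutually exterior nests of depth $h$ with alternating orientations. Let $p$ be the number of curves that merely run parallel to the next inner curve.

In 2004 J. Llibre and G. Rodríguez realized every unoriented configuration in a degree linear in the number of curves. We show that orientations impose a restriction: the degree is at least $\beta/328$. Conversely, degree $C(\beta+\sqrt p)$ suffices, even arbitrarily close to a Hamiltonian field. For $p\le\beta^2$ this determines the least degree up to an absolute factor.

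## 1. Introduction. Statement of result

Hilbert's 16th problem for polynomial vector fields, like its infinitesimal version for fields close to Hamiltonian ones [1], contains two questions: *how many limit cycles can there be in a given degree, and how can they lie with respect to each other?*

On the first question, G. Binyamini, D. Novikov and S. Yakovenko [2] bounded the number of zeros of Abelian integrals explicitly. A uniform bound for the number of limit cycles is given in the preprint [3]. E. Lundberg [4] constructed $m^4$ limit cycles in degree $12m$.

On the second question, J. Llibre and G. Rodríguez [5] realized any $k$ unoriented curves, $r$ of them innermost, in degree $2(k+r)-1$. J. Margalef-Bentabol and D. Peralta-Salas [6] prescribed stabilities, periods and multiplicities as well. The classical restrictions come from counting singular points and contacts with lines.

In the present paper we treat the second question, with the direction of motion taken into account (Theorem 1). We need some notation.

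A *configuration* $\mathcal C$ is a finite nonempty set of disjoint oriented simple closed curves in $\mathbb R^2$, considered up to orientation-preserving homeomorphism. The *children* of a curve are the outermost curves inside it. A curve is *parallel* if it has exactly one child and this child is oriented in the same way. Let $p$ be the number of parallel curves.

An *alternating nest of depth $h$* is a sequence of $h$ curves of $\mathcal C$, each lying inside the previous one and oriented oppositely to it. Let $b(h)$ be the largest number of such nests lying outside each other. Put
$$\beta=\max_{h\ge1}\,h\sqrt{b(h)}.\tag1$$

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for every configuration $\mathcal C$.*

*(a) If some closed orbits of a polynomial vector field of degree $n$ form $\mathcal C$, then $n\ge\beta/328$.*

*(b) There are real polynomials $H,G$ such that the field*
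$$\dot x=-H_y+\varepsilon GH_x,\qquad \dot y=H_x+\varepsilon GH_y\tag2$$
*has degree at most $C(\beta+\sqrt p)$ and, for all small $\varepsilon>0$, its closed orbits are hyperbolic limit cycles forming exactly $\mathcal C$.*

**Corollary 1.** *If $p\le\beta^2$, the least degree in which $\mathcal C$ occurs lies between $\beta/328$ and $2C\beta$. This holds both among all polynomial fields and among the small perturbations (2) of Hamiltonian fields.*

*Remark 1.* The number $k$ of curves satisfies
$$k\le3\beta^2+p.\tag3$$
Indeed, there are at most $\beta^2$ innermost curves, and fewer curves with several children. Now let $\gamma$ have a single child, oriented oppositely. Every alternating nest inside $\gamma$ extends to a deeper one starting with $\gamma$. Hence the curves of this kind for which the deepest nest starting there has depth $h$ lie outside each other. There are at most $\sum_{h\ge2}\beta^2/h^2<\beta^2$ of them in all.

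By (a) and (3), all but $O(n^2)$ limit cycles of a field of degree $n$ are parallel.

*Remark 2.* Theorem 1 does not determine the least degree when $p$ is much larger than $\beta^2$, and by [4] the term $\sqrt p$ is not always necessary. That range belongs to the first question, on which we prove no new bound.

*Example 1.* Let $\mathcal C$ consist of $b$ mutually exterior alternating nests of depth $h$. The least degree has order $h\sqrt b$, whereas contacts with a line and singular points give only the orders $h$ and $\sqrt b$. If the same curves are all oriented counterclockwise, degree $O(\sqrt{hb})$ suffices.

*Example 2.* Take mutually exterior alternating nests of depths $h_j=\lfloor m/\sqrt j\rfloor$, $j\le m^2$. Then $\beta=m$, so they coexist in degree $O(m)$, although $\sum h_j^2$ has order $m^2\log m$.

Theorem 1 is proved in Section 2.

## 2. Proof of Theorem 1

### 2.1. Scheme of the proof of Theorem 1

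We use two classical results. An oval is *non-empty* if it surrounds another oval.

**Arnold's inequality** ([7]; in this form see [8], [9, §3]). *A nonsingular real projective plane curve of degree $2q$ has at most $q^2-3q+3$ non-empty ovals.*

**Brusotti's theorem** ([10]; see also [11]). *Let a real projective plane curve of degree $d$, possibly reducible, have only nodes. The nodes impose independent conditions on polynomials of degree at most $d$. By a small real perturbation one can keep any chosen real nodes, smooth each other real node in either of the two ways, and remove all non-real nodes.*

Statement (a) is proved in Subsection 2.2. We find an auxiliary curve by the Borsuk–Ulam theorem, as in the polynomial ham sandwich theorem [12]. Arnold's inequality forces this curve to cross many cycles.

For (b) we construct a nodal curve, perturb its equation to a Hamiltonian, and prescribe the Abelian integrals near the nodal level. The nodal curve is described by a tree.

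**Definition 1.** A *linked tree* is a finite rooted tree with a finite family of *links*. A link is a pair of distinct edges with a common vertex.

A real polynomial $P$ is *admissible* if its projective curve is irreducible over $\mathbb C$, has no real points at infinity, and has no singularities except real nodes with real branches. It *realizes* a linked tree if one can choose a smoothing at each node so that:

- the resulting ovals are the edges, and the complementary regions are the vertices, the unbounded region being the root;
- the nodes correspond to the links, each node joining the two ovals of its link.

The closed curves in $\{P=0\}$ that give rise to these ovals are called *loops*.

Let $T$ be a finite rooted metric tree. The *depth* of a point is its distance from the root, and "down" means away from the root. Divide $T$ into *branches* as follows. Take a longest path from the root to a leaf, remove it, and repeat in each remaining component, starting from its point of attachment.

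**Definition 2.** For $h>0$, let $T_h$ be the union of the branches of length at least $h/16$, with each leaf prolonged to the first depth that is a multiple of $h$.

The vertices of the tree $\Theta_h$ are the points of $T_h$ whose depths are multiples of $h$. Its edges *of level $i$* are the descending segments from depth $(i-1)h$ to depth $ih$. Edges with a common top are *siblings*; they may overlap in $T_h$.

A system of links between siblings is *compatible* if it forms a forest on the set of edges and, for each point $z\in T_h$, the edges of a given level that contain $z$ form a connected set in this forest.

**Lemma 1.** *Suppose the leaves of $T$ have integer depths and its branches have length at least $1/2$. Suppose that for every $s>0$ at most $B^2/s^2$ branches have length at least $s$. Then $\Theta_1$, with some compatible links, is realized by an admissible polynomial of degree at most $C_1B$, where $C_1$ is absolute.*

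Lemma 1 is proved in Subsection 2.5.

**Lemma 2.** *Let $P$ of degree $d$ realize a linked tree. Suppose its highest homogeneous part is square-free and not divisible by $x^2+y^2$. Then the functionals*
$$\mu_L(A)=\oint_LA\,|\nabla P|\,dl,\tag4$$
*where $L$ runs over the loops, are linearly independent on polynomials of degree at most $4d$.*

Lemma 2 is proved in Subsection 2.4. It is a counterpart, for a nodal fibre, of the nondegeneracy of the Abelian integral matrix [1], [13]. In Subsection 2.3 we deduce (b) from the two lemmas.

### 2.2. An auxiliary curve. Proof of statement (a)

Let a field $X$ of degree $n$ have $b$ mutually exterior alternating nests of depth $h$. After division of $X$ by the greatest common divisor of its components, each nest still surrounds a singular point. Hence $b\le n^2$, and we may assume $h\ge8$.

In each nest mark eight disjoint *blocks* of $g=\lfloor h/8\rfloor$ consecutive curves. Put $q=\lceil2\sqrt b\,\rceil$ and $d=2q\le6\sqrt b$.

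For a polynomial $F$ and a curve $\gamma$, define $s_\gamma(F)$ to be $\min_\gamma F$ if $F>0$ on $\gamma$, to be $\max_\gamma F$ if $F<0$ on $\gamma$, and to be $0$ otherwise. This function of $F$ is continuous and odd. The polynomials of degree at most $d$ form a space of dimension greater than $2q^2\ge8b$. By the Borsuk–Ulam theorem, there is $F\ne0$ in this space such that $\sum s_\gamma(F)=0$ over every block. So each block has one of two types:

- (I) $F$ has a zero on every curve of the block;
- (II) $F>0$ on one curve of the block and $F<0$ on another.

Perturb $F$ slightly to get a nonsingular projective curve of degree $d$. For each block of type II, this curve has an oval separating the two curves in question. In a given nest, all these ovals but the innermost are non-empty. Arnold's inequality allows at most $q^2-3q+3\le(q-1)^2<4b$ non-empty ovals. Hence there are fewer than $5b$ blocks of type II, and $F$ has a zero on more than $3bg$ curves.

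At most $(d-1)^2$ of these curves lie in $\{F=0\}$. Indeed, such curves cut out equally many bounded regions. Each region contains an extremum of $F$, and hence a critical point of any small generic perturbation of $F$.

For small generic $\delta>0$, each of the other curves is crossed by one of the levels $F=\pm\delta$. These levels are smooth in $\mathbb C^2$ and transversal to all the curves. Let $F=c$ cross $\gamma$. Let $A$ be the annulus between $\gamma$ and the next curve of its nest, or the disc bounded by $\gamma$ if $\gamma$ is the last curve.

Since orientations alternate, $X$ orients all of $\partial A$ as the boundary of $A$, or all of it oppositely. So the derivative $XF$ has opposite signs at the two ends of any arc of $\{F=c\}\cap A$. Thus $XF$ vanishes inside $A$, at a point of a component of $\{F=c\}$ on which $XF\not\equiv0$. By Bézout's theorem, each of the two levels has at most $d(n+d-1)$ such points.

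The regions $A$ have disjoint interiors. Therefore
$$3bg<(d-1)^2+2d(n+d-1)\le108b+12n\sqrt b.$$
It follows that $h\sqrt b<8(g+1)\sqrt b<296\sqrt b+32n\le328n$. Statement (a) is proved.

### 2.3. Construction of the vector field. Proof of statement (b)

**The tree.** Give an outermost curve level $1$ if it is counterclockwise, and level $2$ otherwise. A child has the level of its parent if their orientations agree, and the next level otherwise. Thus $\gamma$ is counterclockwise exactly when its level $i(\gamma)$ is odd.

Take the rooted tree that describes the nesting of $\mathcal C$, and make it a metric tree $T$ as follows.

- Replace the vertex of $\gamma$ by a short descending segment $\sigma_\gamma$ between the depths $i(\gamma)-1$ and $i(\gamma)-\frac12$.
- Let the paths to the children of $\gamma$ separate just below $\sigma_\gamma$, and the paths to the outermost curves just below the root.
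- If $\gamma$ is innermost, continue $\sigma_\gamma$ down to a leaf of depth $i(\gamma)$.
- From each end of $\sigma_\gamma$ draw an *auxiliary* segment down to a leaf of depth $i(\gamma)$.

We make all forks trivalent, with distinct depths whose fractional parts lie in $(0,\frac12)$. Then $T$ has at most $3k$ branches, each of length at least $1/2$.

Consider the branches of length at least $s$, where $s\ge6$. No point in the final piece of length $s$ of one of them lies below an interior point of the final piece of another. This holds because a branch is never longer than the rest of the branch it leaves. Each final piece contains segments $\sigma_\gamma$ of at least $\lfloor s\rfloor-2\ge s/2$ consecutive levels. So these pieces give mutually exterior alternating nests, and there are at most $4\beta^2/s^2$ such branches.

Hence Lemma 1 applies with $B^2=4\beta^2+108k$. By (3), it gives a polynomial $P$ of degree $d=O(\beta+\sqrt p)$. After a small projective transformation, $P$ satisfies the hypotheses of Lemma 2. We take $P>0$ near infinity.

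**The Hamiltonian.** Each component of $\{P=0\}$ is a tree-like union of mutually exterior loops, corresponding to a family of siblings of some level $i$. By compatibility, exact one link of this family joins the two sides of each fork between the depths $i-1$ and $i$. This is a bijection between links and forks.

For a node $z$, let $c_z$ be the fractional part of the depth of its fork. By Brusotti's theorem there is $Q$ of degree at most $d$ with $Q(z)=(-1)^ic_z$ at all nodes. For small $\tau>0$ put $H=P+\tau Q$. Near a component of level $i$ use the function
$$s=(-1)^iH/\tau,$$
which increases inwards.

Fix $M>1$. For small $\tau$, the band $|s|\le M$ is compact. Its only critical points are saddles near the nodes, at the values $s=c_z+O(\tau)$. The level curve passes around two linked loops together when $s$ is below this value, and separately when $s$ is above it.

So the ovals of level $s$ correspond to the maximal sets $\mathcal L$ of loops connected by links with $c_z>s$. By compatibility, for $0\le s\le1$ these are the sets of edges of $\Theta_1$ through the points of $T$ of depth $i-1+s$. The ovals are nested as these points are ordered in $T$. The field $(-H_y,H_x)$ runs along them counterclockwise exactly when $i$ is odd. Consequently, any choice of one oval from the interior of each $\sigma_\gamma$ forms the configuration $\mathcal C$.

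**The Abelian integral.** Put $w=(1+x^2+y^2)^{2d}$ and
$$G=wH^2+\tau HG_1+\tau^2G_0,\qquad \omega=G\,(H_x\,dy-H_y\,dx),\tag5$$
where $G_0,G_1$ have degree at most $4d$ and do not depend on $\tau$. The field (2) then has degree less than $7d$.

Let $I$ be the integral of $\omega$ along an oval of $H$, oriented by the Hamiltonian flow. As $\tau\to0$,
$$\tau^{-2}I\to\Phi(s,\mathcal L)=\sum_{L\in\mathcal L}q_L(s),\qquad q_L(s)=\mu_L(w)s^2+(-1)^i\mu_L(G_1)s+\mu_L(G_0).\tag6$$
The convergence is uniform for $|s|\le M$, up to the saddle levels. On compact intervals away from these levels it is $C^1$, because the $s$-derivatives of the integrals of $w$, $G_1$, $G_0$ over the ovals are $O(\tau\log(1/\tau))$.

Here $\mu_L(w)>0$, and by Lemma 2 the other two coefficients of all the $q_L$ are at our disposal. For loops that do not end in auxiliary segments, take $q_L=\mu_L(w)(s^2+1)$.

Now treat the curves $\gamma$ one by one, inner ones first. Let $L^+$ and $L^-$ be the loops ending in the auxiliary segments at the lower and upper ends of $\sigma_\gamma$. Let $s_0$ correspond to the midpoint of $\sigma_\gamma$. Put
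$$q_{L^+}=\mu_{L^+}(w)(s^2+1)+A(s-s_0),\qquad q_{L^-}=\mu_{L^-}(w)s^2+A'.$$
The sum (6) over $\sigma_\gamma$ contains $q_{L^+}$, and its other terms are already chosen. Take $A>0$ so large that this sum has positive derivative on $\sigma_\gamma$ and opposite signs at its ends. Then take $A'>0$ so large that $q_{L^+}+q_{L^-}>0$ on $\mathbb R$.

Outside the segments $\sigma_\gamma$ there are two cases. Either $\mathcal L$ contains both or neither member of every pair $L^\pm$, or $\mathcal L$ is a single loop $L^\pm$ and $s$ lies beyond its fork. In both cases $\Phi>0$. Thus $\Phi$ has exactly one zero in each $\sigma_\gamma$, this zero is simple, and there are no others. All one-sided limits of $\Phi$ at forks are nonzero.

Since $G_0/w$ and $G_1/w$ are bounded, we can choose $M$, independent of $\tau$, so that $G>0$ wherever $|H|\ge M\tau$. Fix $\tau$ so small that, in the band, $I$ has the properties just established for $\Phi$.

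**The closed orbits.** Along (2) we have $\dot H=\varepsilon G|\nabla H|^2$. On a closed orbit $\nabla H\ne0$, so $G$ vanishes at the extrema of $H$. Hence every closed orbit lies in the band.

By the Poincaré–Pontryagin theorem [14], for small $\varepsilon$ there is exactly one closed orbit near each oval where $I$ has a simple zero. It is a hyperbolic limit cycle. These cycles form $\mathcal C$.

Suppose there are other closed orbits $\gamma_\varepsilon$ for a sequence $\varepsilon\to0$. Integrating $\dot H$ gives $\oint_{\gamma_\varepsilon}\omega=0$. A closed orbit meets a generic line at most $7d$ times, so the lengths of the $\gamma_\varepsilon$ are bounded. The variation of $H$ along them is therefore $O(\varepsilon)$.

A subsequence converges to a closed path in a level set of $H$. This path follows the Hamiltonian flow and passes each regular point at most once. It is not a point, since small neighbourhoods of saddles and of regular points contain no closed orbits. The saddle levels near a given component of $\{P=0\}$ are distinct, so the path is an oval, a figure eight, or one of its lobes.

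The integral of $\omega$ along the path vanishes. For a figure eight or a lobe this integral is a one-sided limit of $I$, which is nonzero. So the path is one of the ovals already considered, a contradiction. Statement (b) is proved modulo Lemmas 1 and 2.

### 2.4. Independence of the periods. Proof of Lemma 2

Suppose $\mu=\sum m_L\mu_L$ vanishes in degrees at most $4d$. Extend $\mu$ to complex polynomials. It vanishes on the multiples of $P$.

Let $v$ be the Hamiltonian field of $P$, let $t$ be its time, and put $N=P_x^2+P_y^2$. On the loops $|\nabla P|\,dl=N\,|dt|$. The function $N^2A$ vanishes at the nodes. Integrating its differential over the arcs of the loops gives
$$\mu(N\,vA+2A\,vN)=0\quad\text{for every polynomial }A.\tag7$$

Let $P_d$ and $N_*$ be the highest parts of $P$ and $N$. Choose a vector $z\ne0$ on each of the $d$ zero lines of $P_d$. By Euler's identity, the Hamiltonian field of $P_d$ at $z$ equals $\kappa z$. Here $\kappa\ne0$, because $P_d$ is square-free. Also $N_*(z)=\kappa^2(z_1^2+z_2^2)\ne0$.

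Let $A$ be homogeneous of degree $a\ge d-1$. The polynomial in (7) has degree at most $a+3d-4$, and its part of that degree takes at $z$ the value
$$\kappa\,(a+4d-4)\,N_*(z)A(z).$$
The $d$ values $A(z)$ can be prescribed arbitrarily. So the highest part of any polynomial of degree greater than $4d$ can be cancelled by a polynomial of the form (7) and a multiple of $P$.

By induction on the degree, $\mu$ vanishes on all polynomials. By the Weierstrass theorem it is the zero measure. Distinct loops have no common arcs, so all $m_L=0$. Lemma 2 is proved.

### 2.5. Construction of the nodal curve. Proof of Lemma 1

We repeatedly replace a curve by two close copies of it. Doubling is a classical device of A. Wiman [15], and it was iterated by S. Orevkov [16]. We need a version that retains chosen nodes and creates new ones at prescribed places. The degree must exactly double, since the number of steps is unbounded.

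We describe the available moves in 2.5.1 and combine six doublings in 2.5.2. In 2.5.3 we pass from $\Theta_{64h}$ to $\Theta_h$.

#### 2.5.1. Elementary moves

A *bud* is an edge that ends in a leaf other than the root and has at most one link. Consider three moves on linked trees.

**(E)** Erase a link.

**(F)** *Fold* two edges joined by a single link: identify them, together with their far ends. Their other links pass to the resulting edge.

**(D)** *Double* the tree: divide each edge into two halves, and do the following simultaneously.

- Each link is either *kept* or *advanced*. A kept link joins the two halves adjacent to the common vertex. For an advanced link these halves are identified, and the link joins the two other halves. The advanced links must not form a cycle.
- The two halves of any edge may be joined by a new link.
- A bud whose link, if any, is kept may be replaced by a *fan*. A fan is any positive number of half-length edges issuing from the base of the bud, each linked to the next. The first of them inherits the link of the bud.

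**Proposition 1.** *Let a linked tree with $\nu$ links be realized in degree $d$. The result of (E) or (F) is realized in degree $d$. The result of (D) is realized in degree $2d$, provided that $\nu+2r\le d^2/2$, where $r$ is the number of new links between halves plus the number of fan edges.*

*Proof.* Moves (E) and (F) are the two smoothings of a node, so Brusotti's theorem applies.

For (D), choose $r$ disjoint short arcs of $\Gamma=\{P=0\}$ away from the nodes. Take one on the corresponding loop for each new link, and one on the loop of the bud for each fan edge.

The nodes impose independent conditions in degree $d$. Since $P$ is irreducible, a polynomial of degree at most $d$ that vanishes on an arc is a multiple of $P$. We can therefore successively choose two points on each arc so that all $\nu+2r$ conditions remain independent.

Hence there is $Q$ of degree $d$ that has prescribed signs at the nodes and changes sign on each chosen arc. These are open conditions, so we may assume that $\{Q=0\}$ is nonsingular and meets the complex curve $P=0$ transversally. For small $\eta>0$ the curve $P=\eta Q$ is nonsingular, and $P(P-\eta Q)=0$ has only nodes.

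Along each arc of $\Gamma$ the real part of this union consists of two strands, which cross at the zeros of $Q$. Smoothing these crossings so that the strands become parallel doubles each loop. This divides each edge in two. A retained crossing is a link between the two halves.

Near an old node we have a cross together with a hyperbola. The hyperbola lies in either pair of opposite quadrants, according to the sign of $Q$. Two opposite quadrants belong to the region adjacent to both linked loops.

- If the hyperbola lies in the other two quadrants, it belongs to the far copies of the loops, and the near copies touch. The link is kept.
- If it lies in these two quadrants, it reconnects the near copies, and the far copies touch. The link is advanced.

Finally, $j$ retained crossings on a doubled bud cut the thin annulus into a closed chain of $j$ discs. Open the chain by smoothing a crossing next to the disc that carries the old node. The boundaries of the discs then form a fan of $j$ edges.

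By Brusotti's theorem we can keep the required nodes and smooth all the others as described. At most $r<d^2$ of the $d^2$ common points of the two components are kept, so the resulting curve is irreducible. It has no real points at infinity. Proposition 1 is proved.

#### 2.5.2. Six doublings

To *equip* a linked tree is to attach two buds at each end of each edge, each bud being linked to that edge. A *sprig* is an ordered rooted forest with at most five levels of edges, in which consecutive siblings are linked. Its top edges are regarded as siblings.

**Proposition 2.** *Let the links of $\Theta$ form a forest. Starting from the equipped tree $\Theta$, six moves (D) and some moves (E), (F) can accomplish all of the following:*

1. *divide each edge of $\Theta$ into 64 parts, and advance each link by any prescribed number $a\le63$ of parts, so that the first $a$ parts of its two edges are identified;*
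2. *delete from leaf edges any proper final segments that carry no links;*
3. *graft any number of sprigs at either end of any remaining part $e$, the first top edge of each sprig being linked to $e$;*
4. *equip the resulting tree.*

*Starting from a single bud, the same moves yield a single bud or any equipped sprig. At all stages, the number of links and fan edges is at most an absolute constant times the total size of the initial and final trees.*

*Proof.* Operation 1 is done by advancing or keeping the link at each doubling according to the binary digits of $a$.

Any two consecutive parts of an edge can be linked: create the link when their common point appears, and keep it afterwards. Folding along such links from the tip gives operation 2.

*Fans.* Let $E$ be an edge of $\Theta$. At the first doubling, replace one bud at each end of $E$ by a fan and advance the link of the other bud. What remains of an advanced bud is a bud at the midpoint of $E$, linked to the opposite half of $E$. Replace it by a fan at the second doubling.

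We get four fans, whose edges we call *strings*. Two fans are based at the ends of $E$, and their strings will have 32 parts. The other two are based at the midpoint, face opposite directions, and have strings of 16 parts.

Assign the 24 parts of $E$ nearest to each end to the fan at that end. Assign the 8 parts on each side of the midpoint to the fan facing them. The strings of a fan then reach at least 8 parts beyond any part $e$ assigned to it. Buds that will not be needed are folded away beforehand.

*Grafting at the far end.* We claim that at the end of $e$ remote from the base of its fan we can graft any ordered forests with at most 8 levels. Moreover, we can provide any chosen links between consecutive siblings and between an edge and its parent. Here $e$ counts as the parent of the top edges.

For a given fan, form the ordered tree whose leftmost path runs along $E$, with all the required forests attached on the right. Use one string for each leaf of these forests, in left-to-right order. Advance the link between consecutive strings to the point where their paths separate. Do the same for the link between $E$ and the first string.

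This produces the ordered tree with prolonged leaves and with all consecutive siblings linked. An edge and its parent are consecutive parts of some string, so they can be linked too. Remove the superfluous ends of the strings by folding from the tips, and erase the unwanted links.

The links that get advanced form a forest on the set of strings, buds and edges of $\Theta$. So the advanced links never form a cycle. This proves the claim.

*Grafting at the near end, and buds.* Suppose a child $g'$ is linked to its parent $g$. Folding $g'$ onto $g$ moves the children of $g'$ to the other end of $g$, and their links with $g'$ become links with $g$. Thus one extra level lets us graft at the near end of $e$.

In the same way we equip any edge $g$. Give it four additional children, each linked only to $g$: two leaves and two paths of two linked edges. Then fold the first edges of these paths onto $g$.

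A sprig needs 5 levels, its buds need 2 more, and the passage to the near end needs 1. So 8 levels suffice for operations 3 and 4.

The case of a single bud is the same argument with one fan and no edge $E$. There is at most one string for each leaf of the final tree, and every string or old edge has at most 64 parts. This gives the size bound. Proposition 2 is proved.

#### 2.5.3. Induction on the scale

At most $256B^2/h^2$ branches have length at least $h/16$, and their total length is at most $32B^2/h$. A branch of length $\ell$ contributes at most $\ell/h+2$ edges to $\Theta_h$. Hence
$$\#\{\text{edges of }\Theta_h\}\le544\,B^2/h^2.\tag8$$

Let $h_0$ be the least power of 64 exceeding $16B$. Then $T_{h_0}$ is empty and $h_0\le1024B$. Let $d_0$ be a large even absolute constant. We prove the following for $h=h_0,\ h_0/64,\ \dots,\ 1$:

*The tree $\Theta_h$, with compatible links and equipped, is realized in degree $d_0h_0/h$. If $T_h$ is empty, a single bud is realized instead.*

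For $h=h_0$ take the curve $x^{d_0}+y^{d_0}=1$. Suppose the statement holds for $64h$.

If $T_{64h}$ is empty, then $T_h$ is empty or has height less than $4h$ before prolongation. We apply the last case of Proposition 2. In what follows we assume that $T_{64h}$ is not empty.

*Old branches.* Advance each link of $\Theta_{64h}$ past all the parts that its two edges have in common in $T_{64h}$. Then shorten the prolongations of the leaves to those required at scale $h$. The deleted parts belong to a single edge each and carry no links.

Suppose two sibling edges share a point $z$. By compatibility they are joined by a chain of links between edges through $z$. Therefore two parts become identified exactly when they coincide in $T_{64h}$. The same chains show that the parts of a given level through any point remain connected by links. We obtain the portion of $\Theta_h$ that comes from the old branches, with compatible links.

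*New branches.* The branches with lengths in $[h/16,4h)$ form subtrees hanging from the old branches. Each such subtree $S$ has height less than $4h$, measured from its point of attachment $z$.

Let the depth of $z$ lie in $[(i-1)h,ih)$. Let $e$ be the edge of level $i$ that follows the old branch through $z$. The edges of $\Theta_h$ that end in $S$ or its prolongation have levels from $i$ to $i+4$. They form a forest hanging at the top of $e$. Order this forest by a planar embedding of $S$, and graft it as a sprig linked to $e$.

The links still form a forest, and they are compatible. Indeed, the edges of a given level through a point of $S$ are consecutive siblings of the sprig. If a top edge of the sprig passes through a point of an old branch, then so do $e$ and all the other top edges.

*The degree.* By Proposition 2, all this, together with the new buds, takes six doublings. By (8), the numbers $\nu$ and $r$ in these doublings are $O(1+B^2/h^2)$, with an absolute constant. The degrees involved are at least
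$$d_0h_0/(64h)\ge d_0\max\{1,\ B/(4h)\}.$$
So the condition of Proposition 1 holds once $d_0$ is large enough, independently of $T$ and $h$. This completes the induction.

For $h=1$ we have $T_1=T$. Fold away the buds. The resulting polynomial realizes $\Theta_1$ with compatible links and has degree $d_0h_0\le1024\,d_0B$. Lemma 1 is proved, and so is Theorem 1.
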